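# The exact strength of Cousin's lemma and its uniform version

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $\mathsf{ACA}_0^\omega$ be Kohlenbach's base theory $\mathsf{RCA}_0^\omega$ plus Feferman's search operator $(\mu^2)$. A *real* is an element of $\mathbb N^{\mathbb N}$. For $G:\mathbb N^{\mathbb N}\to\mathbb N$, a *subcover for $G$* is a finite list $f_1,\dots,f_r\in2^{\mathbb N}$ such that the cylinders $[f_i{\restriction}G(f_i)]$ cover $2^{\mathbb N}$. Consider three principles.

- $\mathsf{HBU}$: every $G$ has a subcover.
- $\mathsf{UHB}$: for every $G(x,f)$ there is $\Phi^{1\to1}$ such that $\Phi(x)$ is a subcover for $G(x,\cdot)$ for every real $x$.
- $\mathsf{SFF}$: there is $\Theta^{2\to1}$, a *special fan functional*, such that $\Theta(G)$ is a subcover for every $G$.

$\mathsf{HBU}$ is the Heine–Borel theorem for uncountable covers, equivalently Cousin's lemma. $\mathsf{UHB}$ is its uniform version in the format of the source paper [S]. It follows from $\mathsf{SFF}$, and also from $\mathsf{HBU}$ with quantifier-free choice from reals to reals, $\mathsf{QF\text{-}AC}^{1,1}$.

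**Problem.** What is the second-order strength of uncountable compactness over $\mathsf{ACA}_0^\omega$?

### Previous results

This account is from memory, as I could not consult the literature.

Normann and Sanders [NS1–NS3] showed that these principles are weak on their own, but yield $\mathsf{ATR}_0$ when combined with $(\mu^2)$. They obtained the same lower bound for nonstandard compactness with $\Pi^0_1$-Transfer. They also showed that $(\mu^2)+\mathsf{SFF}$ does not imply $\Pi^1_1\text{-}\mathsf{CA}_0$. With $\mu$, every $\Theta$ computes a non-hyperarithmetical real, and some $\Theta$ compute the Suslin functional.

Barrett, Downey and Greenberg [BDG] proved that Cousin's lemma for Borel gauges is equivalent to $\mathsf{ATR}_0$ *modulo additional induction*. Combined with Hunter's model construction [H], this bounds choice-free $\mathsf{HBU}$ by $\mathsf{ATR}_0$ plus induction.

For the uniform principles, and for $\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$, I know of no earlier lower bound above $\mathsf{ATR}_0$ and no matching upper bound.

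### New results

Write $Y_a$ for column $a$ of a set $Y$, and $Y_{\prec a}$ for its restriction to the columns $c\prec a$. The theory $\Sigma^1_1\text{-}\mathsf{TDC}_0$ is $\mathsf{ACA}_0$ plus, for $\Sigma^1_1$ formulas $\varphi$,
$$\mathrm{WO}(\prec)\wedge\forall a\forall X\exists Y\varphi(a,X,Y)\to\exists Y\,\forall a\in\mathrm{field}(\prec)\ \varphi(a,Y_{\prec a},Y_a).$$
Rüede [R] proved that its ordinal is $\varphi\omega00$. The ordinal of $\mathsf{ATR}_0$ is the smaller $\Gamma_0=\varphi100$.

**Theorem 1.**

1. The second-order consequences of $\mathsf{ACA}_0^\omega+\mathsf{HBU}$, with or without countable choice $\mathsf{QF\text{-}AC}^{0,1}$, are exactly those of $\mathsf{ATR}_0$.
2. The second-order consequences of $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$ are exactly those of $\Sigma^1_1\text{-}\mathsf{TDC}_0$.
3. $\mathsf{ACA}_0^\omega+\mathsf{UHB}$ and $\Sigma^1_1\text{-}\mathsf{TDC}_0$ prove the same $\Pi^1_2$ sentences.

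Thus uniformising Cousin's lemma raises its ordinal from $\Gamma_0$ to exactly $\varphi\omega00$. The proof also shows that $\mathsf{ATR}_0$ proves the Borel Cousin lemma without extra induction (§4.2).

**Theorem 2.**

1. The nonstandard theory $\mathsf P_0+\Pi^0_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ of §2.1 proves that the standard sets satisfy $\Sigma^1_1\text{-}\mathsf{TDC}_0$.
2. Every $\Pi^1_2$ theorem of $\Sigma^1_1\text{-}\mathsf{TDC}_0$ is provable in $\mathsf{ACA}_0^\omega+\mathsf{SFF}$, with witnesses given by a term in $\mu$ and $\Theta$.
3. Every second-order theorem of $\mathsf{ACA}_0^\omega+\mathsf{SFF}$ is provable in $\Pi^1_1\text{-}\mathsf{CA}_0$.
4. For every non-hyperarithmetical real $z$, there is a special fan functional $\Theta$ such that $z$ is not Kleene computable from $\Theta,\mu$. In particular, $\Theta,\mu$ need not compute the Suslin functional.

I do not determine the exact strength of the type-three principle $\mathsf{SFF}$ or of the nonstandard theory. Theorem 2 gives bounds only.

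### Method

The key idea of [S] is that a uniform solver gains strength from *extensionality*, and that this gain can be proved nonstandardly and then extracted as a term. Section 2 applies this idea to the Skolem functionals supplied by Herbrandised choice.

The matching upper bound needs a new ingredient, the selection lemma of §3. It shows that conflicts caused by extensionality can be located by one transfinite sequence of queries.

## 2. Lower bounds

Let $\prec$ be a linear order and $\Phi(a,X)$ a set-valued functional. Say that $Y$ is *correct at $a$* if $Y_a=\Phi(a,Y_{\prec a})$. A *$\Phi$-hierarchy* is a set correct at every point of the field. The following lemma is the Normann–Sanders argument for $\mathsf{ATR}_0$, applied to an arbitrary extensional $\Phi$.

**Lemma 3** ($\mathsf{ACA}_0^\omega$). A term in $\mu,\Phi,\prec$ defines a functional $G$ with the following property. From any subcover for $G$, another such term produces either a $\Phi$-hierarchy or a nonempty subset of the field with no least element. Extensionality is needed only for arguments of type 1.

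*Proof.* Let $E(Y)$ be the set of points at which $Y$ is incorrect. If it has a $\prec$-least element $a(Y)$, let $n(Y)$ be the first wrong digit of that column, and put $G(Y)=\langle a(Y),n(Y)\rangle+1$. Otherwise put $G(Y)=0$.

Let $Y^1,\dots,Y^r$ be a subcover. If some $E(Y^i)$ is empty or has no least element, we are done. Otherwise choose $j$ with $a(Y^j)$ greatest under $\prec$. Correct that column of $Y^j$ to obtain $Z$. Then $Z$ is correct at all $c\preceq a(Y^j)$.

Take the first $i$ whose cylinder contains $Z$. Put $a=a(Y^i)$ and
$$D=\{c\prec a:Z_c\ne Y^i_c\}.$$
If $D$ were empty, extensionality would give $Z_a=\Phi(a,Y^i_{\prec a})$. Then $Z$ and $Y^i$ would differ at $\langle a,n(Y^i)\rangle$, contradicting the choice of $i$.

If $D$ had a least element $c$, then $Z_{\prec c}=Y^i_{\prec c}$. Both sets are correct at $c$, so extensionality would give $Z_c=Y^i_c$, a contradiction.

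Hence $D$ is as required. Every choice above is made by a term using $\mu$. ∎

So $\mathsf{HBU}$ gives $\Phi$-hierarchies along all well-orders. Taking $\Phi$ arithmetical gives $\mathsf{ATR}_0$.

Since $\mu$ makes arithmetical formulas quantifier-free, $\mathsf{QF\text{-}AC}^{1,1}$ supplies a Skolem functional $\Phi$ for the hypothesis of any instance of $\Sigma^1_1\text{-}\mathsf{TDC}$. A $\Phi$-hierarchy satisfies its conclusion. This proves the lower bounds in Theorem 1(1) and (2).

### 2.1. Proof of Theorem 2(1) and (2)

The system $\mathsf P_0$ of [S] extends $\mathsf{E\text{-}PRA}^\omega$ by finite sequence types and a standardness predicate. Closed terms are standard, and application preserves standardness. The system has Idealisation and, for internal $\psi$, Herbrandised choice:
$$\forall^{\rm st}x\exists^{\rm st}y\,\psi\to\exists^{\rm st}F\,\forall^{\rm st}x\,\exists y\in F(x)\,\psi.$$
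The axiom $\Pi^0_1\text{-}\mathsf{TRANS}$ says that a standard real with a zero has a standard zero. The axiom $\mathsf{STP}$ says that every binary sequence agrees with some standard binary sequence at all standard places.

We use the extraction theorem ([BBS]; [S, Corollaries 2.4–2.5]):

> If $\mathsf P_0\vdash\forall^{\rm st}x\exists^{\rm st}y\,\psi$ with $\psi$ internal, then the internal base theory proves $\forall x\,\exists y\in t(x)\,\psi$ for some closed term $t$.

Work in $\mathsf P_0+\Pi^0_1\text{-}\mathsf{TRANS}$ and assume
$$\text{every standard }G\text{ has a standard subcover.}\tag{$*$}$$

*Comprehension.* Transfer, Herbrandised choice and bounded search give a standard $\mu$ that is correct on standard inputs. Hence, for arithmetical $\theta$ and standard arguments, $\theta^{\rm st}$ is equivalent to an equation $t_\theta(\mu,\dots)=0$. So the standard sets satisfy arithmetical comprehension. They satisfy set induction because least elements are found by terms.

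*Choice.* Relativised to st, the hypothesis $\forall a\forall X\exists Y\varphi$ now has the form $\forall^{\rm st}\exists^{\rm st}(t=0)$. Herbrandised choice gives finite lists of candidates. Taking the first candidate with $t=0$ gives a standard Skolem functional $\Phi$.

*Extensionality.* By Transfer, standard reals that agree at standard places are equal. So standard functionals on reals are extensional within the standard universe.

The proof of Lemma 3 therefore applies within the standard universe. All objects it constructs are values of terms at standard arguments, and so are standard. By $(*)$, the standard sets satisfy $\Sigma^1_1\text{-}\mathsf{TDC}_0$.

For part (1), we derive $(*)$ from $\mathsf{STP}$. Any number $m$ below a standard number is standard: the least non-member of the standard part of $[0,m]$ is standard and equals $m+1$. Thus, for standard $G$, every binary $f$ lies in $[g{\restriction}G(g)]$, where $g$ is its standard part. Idealisation gives a standard finite list of such $g$ that suffices for all $f$.

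For part (2), suppose $\Sigma^1_1\text{-}\mathsf{TDC}_0\vdash\forall X\exists Y\theta$ with $\theta$ arithmetical. Let $A(\mu,\Theta)$ be the internal statement that $\mu$ is a search operator and $\Theta$ a special fan functional. For standard $\mu,\Theta$, this implies Transfer and $(*)$. It also implies $\theta\leftrightarrow\theta^{\rm st}$ at standard arguments. Hence
$$\mathsf P_0\vdash\forall^{\rm st}\mu,\Theta,X\ \exists^{\rm st}Y\,[A(\mu,\Theta)\to\theta(X,Y)].$$
Extraction gives a term listing candidates for $Y$, and $\mu$ selects a correct one. ∎

### 2.2. The lower bound in Theorem 1(3)

To avoid the type-three object $\Theta$, we use the model-theoretic form of extraction [A, §3]:

> Every consistent universal theory has a *Herbrand-saturated* model. In such a model, every true $\forall\vec x\exists\vec y\,\psi$, with $\psi$ quantifier-free and parameters allowed, is witnessed by a finite disjunction of instances given by terms with parameters.

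Let $\mathcal M\models\mathsf{ACA}_0^\omega+\mathsf{UHB}+\forall Y\neg\theta(X_0,Y)$, with $\theta$ arithmetical. Regard its numbers and reals as a two-sorted structure. Name all its elements, and all functionals of $\mathcal M$ whose arguments and values have type 0 or 1. Let $U$ be the universal theory of this structure.

There are symbols for least witnesses, so every arithmetical formula is equivalent in $U$ to a quantifier-free one. There are also symbols for arithmetical comprehension, least elements, definition by cases, and the first difference of two reals. Every model of $U$ thus gives a model of $\mathsf{ACA}_0+\forall Y\neg\theta(X_0,Y)$.

For each set-valued term $\Phi(z,a,X)$, apply $\mathsf{UHB}$ to Lemma 3 with parameter $(z,\prec)$. We obtain functionals $\Psi_0,\Psi_1$ of $\mathcal M$ such that, for every $z$ and linear order $\prec$, either

- $\Psi_0(z,\prec)$ is a $\Phi(z,\cdot,\cdot)$-hierarchy, or
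- $\Psi_1(z,\prec)$ is a nonempty subset of the field with no least element.

Once its arithmetical parts are made quantifier-free, this assertion is universal. So it belongs to $U$.

Take a Herbrand-saturated model of $U$. By definition by cases, each true hypothesis of $\Sigma^1_1\text{-}\mathsf{TDC}$ has a single Skolem term $\Phi(z,a,X)$ with parameters $z$. Along a well-order the second alternative is impossible, so $\Psi_0$ gives the conclusion.

This model satisfies $\Sigma^1_1\text{-}\mathsf{TDC}_0$ and refutes $\forall X\exists Y\theta$. The lower bound follows by completeness. ∎

## 3. The selection lemma

We now work in second-order arithmetic. A *table* is a sequence $\langle(a_i,b_i):i\in\mathbb N\rangle$ of pairs of reals such that $a_i=a_j$ implies $b_i=b_j$. We identify it with the partial function it lists. Tables are *compatible* if their union is a function. Inclusion and compatibility are arithmetical.

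Fix $k\ge1$, and call a real $a$ *legal* if $a(0)<k$. A *$k$-system* is a nonempty class $\mathcal P$ of tables with legal arguments. It must be arithmetically definable with parameters, independent of how tables are listed, and satisfy:

- **(U)** The union of a nonempty sequence of pairwise compatible members is a member.
- **(E)** For every legal $a$, every member extends to a member defined at $a$.

A real $h$ codes a sequence of pairs $p^h$ by $a_i^h(m)=h(\langle0,i,m\rangle)$ and $b_i^h(m)=h(\langle1,i,m\rangle)$. Its remaining coordinates may hold other data.

**Lemma 4.** Let $\langle T_\sigma:\sigma\in2^{<\mathbb N}\rangle$ be subtrees of $\mathbb N^{<\mathbb N}$.

**(a)** ($\Sigma^1_1\text{-}\mathsf{TDC}_0$) Let $\mathcal P$ be a $k$-system containing $p^h$ for every path $h$ of every $T_\sigma$. Suppose that for no $n$ is there a family $\langle h_\sigma\in[T_\sigma]:\sigma\in2^n\rangle$ with pairwise compatible tables. Then there are $p\in\mathcal P$ and a sequence $\sigma_n\in2^n$ such that no path of any $T_{\sigma_n}$ has a table compatible with $p$.

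**(b)** ($\mathsf{ATR}_0$) Suppose that for no $n$ is there a family $\langle h_\sigma\in[T_\sigma]:\sigma\in2^n\rangle$. Then there is a sequence $\sigma_n\in2^n$ such that no $T_{\sigma_n}$ has a path.

The proof combines the tree proof of analytic separation with an idea from decision-tree complexity: conflicting certificates must share a query (Blum–Impagliazzo, Hartmanis–Hemachandra, Tardos).

*Proof of (a).*

**Step 1: search trees.** Fix $n$ and call the strings in $2^n$ *sides*. A *position* assigns to each side $\sigma$ a finite set $u_\sigma$ of equations $h(c)=v$. A side $\sigma$ is *dead* if $u_\sigma$ is inconsistent or specifies an initial segment outside $T_\sigma$.

Define a tree $W_n$ of positions, starting with the empty position. Positions with a dead side are leaves. At any other node of depth $d$, perform the $d$-th task in a fixed list that repeats each of the following tasks infinitely often.

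- *Digit task $(\sigma,c)$.* For each $v$, make a child by adding $h(c)=v$ to $u_\sigma$. The side $\sigma$ is *active*.
- *Extensionality task $(\sigma,i,\tau,j,l)$, with $\sigma\ne\tau$.* Suppose $u_\sigma$ specifies $b_i(l)=w$ and $u_\tau$ specifies $b_j(l)=w'\ne w$. For each $(m,v,v')$ with $v\ne v'$, make a child by adding $a_i(m)=v$ to $u_\sigma$ and $a_j(m)=v'$ to $u_\tau$. Both sides are active. If the supposition fails, make one unchanged child, with no active side.

An infinite branch would determine paths $h_\sigma\in[T_\sigma]$ for all sides. Their tables would be pairwise compatible, because whenever two answers differ, a later task makes the corresponding arguments differ. So $W_n$ has no infinite branch.

The sum over $n$ of the Kleene–Brouwer orders of the $W_n$ is therefore a well-order. In it, children precede their parents.

**Step 2: labels.** Along this well-order, assign to each node $t$ a side, called its *label*, and a table $p_t\in\mathcal P$ containing all earlier tables. Start from the union of the earlier tables, or from a fixed member of $\mathcal P$ at the first node. Use the first applicable rule.

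1. At a leaf, choose the first dead side.
2. If some child's label is not active at $t$, copy the first such label.
3. At a digit task $(\sigma,c)$, choose $\sigma$.
4. Otherwise we are at an extensionality task, and every child has label $\sigma$ or $\tau$. Put
$$V_m=\{v:\text{no child }(m,v,v')\text{ has label }\sigma\},$$
$$V'_m=\{v':\text{no child }(m,v,v')\text{ has label }\tau\}.$$
If some $V_m$ is empty, choose $\sigma$. Failing that, if some $V'_m$ is empty, choose $\tau$.

   In the remaining case, $v\in V_m$ and $v'\in V'_m$ imply $v=v'$, since otherwise the child $(m,v,v')$ would have neither label. So there is a real $a$ with $V_m=V'_m=\{a(m)\}$ for all $m$. If $a$ is illegal, choose $\sigma$. If it is legal, use (E) to make $p_t(a)$ defined. Then choose $\sigma$ if $p_t(a)(l)\ne w$, and $\tau$ otherwise.

These rules form an arithmetical relation between the history and the next choice. By (U) and (E), a choice exists after every history that obeys the rules. Allow any choice after other histories. Then $\Sigma^1_1\text{-}\mathsf{TDC}$ gives an assignment, and arithmetical transfinite induction shows that it obeys the rules everywhere.

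Let $p=\bigcup_tp_t\in\mathcal P$, and let $\sigma_n$ be the label of the root of $W_n$.

**Step 3: verification.** Fix $\rho\in2^n$ and $h\in[T_\rho]$ with $p^h$ compatible with $p$. We claim that $h$ fails $u_\rho$ at every node of $W_n$ labelled $\rho$.

The counterexample nodes form an arithmetical set. Suppose it is nonempty and take its least element.

Rule 1 cannot apply there, since a path satisfies no dead constraint. Under rule 2, the chosen child is a smaller counterexample. Under rule 3, all children have label $\rho$, and the child with $v=h(c)$ is a smaller counterexample.

Suppose rule 4 applies and $\rho=\sigma$. By minimality, $a_i^h(m)\in V_m$ for all $m$. So the label was chosen in the remaining case, and $a=a_i^h$. This real is legal, and compatibility gives $p(a)(l)=b_i^h(l)=w$. The rule would therefore have chosen $\tau$.

Suppose instead that $\rho=\tau$. By minimality, $a_j^h(m)\in V'_m$ for all $m$. Again the label was chosen in the remaining case, and $a=a_j^h$. Now $p(a)(l)=w'\ne w$, so the rule would have chosen $\sigma$.

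This proves the claim. The constraints at the root are empty, so $\rho\ne\sigma_n$, as required.

*Proof of (b).* Omit the tables and the extensionality tasks. Rules 1–3 are then an arithmetical transfinite recursion, and the verification is unchanged. ∎

We will also use the following consequence of König's lemma.

> $(\dagger)$ For every sequence $\sigma_n\in2^n$, there is $f\in2^{\mathbb N}$ each of whose initial segments is an initial segment of some $\sigma_n$.

## 4. Upper bounds in Theorem 1

### 4.1. Adding the higher types

Let $\mathcal N\models\mathsf{ACA}_0$ have numbers $N$ and reals $R$. It need not be an $\omega$-model. For $H:R\to R$, put $\widehat H(x)=\langle H((x)_i):i\in N\rangle$.

Call a class $\mathcal C$ of maps $R\to R$ *closed* if it contains all maps arithmetically definable with parameters, and is closed under composition, pairing and $H\mapsto\widehat H$. In particular, $\widehat H$ must take values in $R$.

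**Lemma 5.** If $\mathcal C$ is closed, then $\mathcal N$ is the second-order part of a model of $\mathsf{ACA}_0^\omega$ whose objects of type $1\to1$ are exactly the members of $\mathcal C$.

*Proof.* We use the standard function-space construction for quasi-topological spaces. For each type $\alpha$, define a domain $D_\alpha$ and a set $P_\alpha$ of maps $R\to D_\alpha$, called *plots*.

- $D_0=N$, and $P_0=\{x\mapsto H(x)(0):H\in\mathcal C\}$.
- $D_{\alpha\to\beta}$ consists of the functions $\phi:D_\alpha\to D_\beta$ with $\phi\circ p\in P_\beta$ for all $p\in P_\alpha$.
- $P_{\alpha\to\beta}$ consists of the $q:R\to D_{\alpha\to\beta}$ such that $x\mapsto q(H(x))(p(x))$ is in $P_\beta$ for all $H\in\mathcal C$ and $p\in P_\alpha$.

By induction on types, constant maps are plots, and plots are closed under precomposition with $\mathcal C$. By induction on $\lambda$-terms, substituting plots for the free variables gives a plot. For application take $H=\mathrm{id}$, and for abstraction use the two closure properties just stated. So we have an extensional type structure containing the combinators.

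If $\phi\in D_1$, then $\phi(x(0))=H(x)(0)$ for some $H\in\mathcal C$. Applying $\widehat H$ to the list of constant reals shows that $\phi\in R$.

If $q\in P_1$, then $q(x)(n)=H(n^\frown x)(0)$ for some $H\in\mathcal C$. Applying $\widehat H$ to $\langle n^\frown x\rangle_n$ shows that $q\in\mathcal C$.

The converse inclusions follow from pairing and composition. Thus $D_1=R$ and $P_1=\mathcal C$. Type $0\to0\to0$ is handled in the same way using pairing. Consequently
$$D_{1\to1}=\mathcal C,\qquad D_2=P_0,\qquad P_2=\{x\mapsto\lambda y.H(x\oplus y)(0):H\in\mathcal C\}.\tag{1}$$

Successor, the type-zero recursor and $\mu$ are arithmetical, so they preserve plots and belong to the structure. Quantifier-free induction holds because $D_1=R$. Finally, $\mu$ gives $\mathsf{QF\text{-}AC}^{1,0}$. ∎

### 4.2. Proof of Theorem 1(1)

Let $\mathcal N\models\mathsf{ATR}_0$, and apply Lemma 5 to the class of arithmetical maps. The resulting model satisfies $\mathsf{QF\text{-}AC}^{0,1}$, because $\mathsf{ATR}_0$ proves $\Sigma^1_1$ choice [Si, V.8.3].

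Given $G$, the Kleene normal form theorem provides trees $T_\sigma$ whose paths code, with auxiliary witnesses, exactly the binary $f$ with $f{\restriction}G(f)\subseteq\sigma$. A family of paths for all $\sigma\in2^n$ gives a subcover.

If there is no such family, take $\sigma_n$ from Lemma 4(b) and $f$ from $(\dagger)$. Then $f{\restriction}G(f)\subseteq\sigma_n$ for some $n$. So $T_{\sigma_n}$ has a path, a contradiction.

Thus every model of $\mathsf{ATR}_0$ expands to a model of $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{0,1}$. ∎

The same argument proves Cousin's lemma in $\mathsf{ATR}_0$ for every gauge $\delta:[0,1]\to(0,\infty)$ such that "$\delta(x)>r$", for rational $r$, is $\Sigma^1_1$. This includes Borel gauges. Let the paths of $T_\sigma$ code $x$ and $r<\delta(x)$ such that the closed dyadic interval of $\sigma$ lies in $(x-r,x+r)$. In the last step, use the point with binary expansion $f$.

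### 4.3. Proof of Theorem 1(2) and (3)

Let $\mathcal N\models\Sigma^1_1\text{-}\mathsf{TDC}_0$ be countable. We add Skolem functions $F_0,F_1,\dots:R\to R$ by forcing with countable conditions, in the general style of [T].

A *program* is an expression built in finitely many steps from arithmetical maps and symbols $\widehat F_j$ by composition and pairing. It is a *$k$-program* if it uses only indices $j<k$. Programs and indices are external, so there are countably many programs.

A table $p$ partially interprets these symbols by $F_j(x)=p(j^\frown x)$. Write $e^p(x)$ for the value of a program $e$, defined when all required queries lie in $\operatorname{dom}p$. Put $G_e^p(x)=e^p(x)(0)$. For fixed $e$, definedness and values are arithmetical in $p,x$, and they persist when $p$ is extended.

In a $k$-system, (E), dependent choice and (U) let us extend any member to answer any sequence of legal queries. By induction on the $k$-program $e$, we can therefore extend any member so that a given $e(x)$ is defined.

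**Lemma 6.** For a $k$-system $\mathcal P$ and a $k$-program $e$, there is $q\in\mathcal P$ such that the partial function $G_e^q$ has a subcover within its domain.

*Proof.* Work in $\mathcal N$. By the normal form theorem, choose trees $T_\sigma$ whose paths $h$ code, with auxiliary witnesses, exactly the pairs $(q,f)$ such that
$$q=p^h\in\mathcal P,\qquad f\in2^{\mathbb N},\qquad G_e^q(f)\text{ is defined},\qquad f{\restriction}G_e^q(f)\subseteq\sigma.$$
If some level has a family of paths with pairwise compatible tables, the union of those tables is as required.

Otherwise take $p$ and $\sigma_n$ from Lemma 4(a), and $f$ from $(\dagger)$. Extend $p$ to $q\in\mathcal P$ with $G_e^q(f)$ defined. For some $n$ we have $f{\restriction}G_e^q(f)\subseteq\sigma_n$. Then $(q,f)$ gives a path of $T_{\sigma_n}$ whose table is compatible with $p$, a contradiction. ∎

**Two operations on systems.** Let $\mathcal P$ be a $k$-system.

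To *commit to* $p\in\mathcal P$ is to replace $\mathcal P$ by the $k$-system $\{q\in\mathcal P:q\supseteq p\}$.

Next, suppose a $k$-program $e$ satisfies
$$\forall p\in\mathcal P\ \forall x\ \exists q\in\mathcal P\ \exists y\ [\,q\supseteq p\wedge G_e^q(x\oplus y)=0\,].\tag{2}$$
Let $q|k$ be the part of $q$ with arguments $a(0)<k$. Define $\mathcal P*e$ to consist of the tables $q$ with arguments $a(0)\le k$ such that

- $q|k\in\mathcal P$, and
- $G_e^q(x\oplus y)=0$ whenever $q(k^\frown x)=y$.

This class is arithmetical and contains $\mathcal P$. Property (U) follows from (U) for $\mathcal P$ and persistence of values. For (E), extend $q|k$ and retain the other pairs, using (2) to supply an answer when the new query is $k^\frown x$. So $\mathcal P*e$ is a $(k+1)$-system.

Under both operations, every member of a later system restricts to a member of each earlier system. In particular, the committed tables form an increasing chain.

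**The construction.** Start with the 1-system of all tables with legal arguments. Meet the following countably many requirements in turn. Before treating $e$, raise $k$ until $e$ is a $k$-program, by applying $*$ with the constant zero program.

1. For each $e$ and $x\in R$, commit to a table defining $e(x)$.
2. For each $e$, commit to a table supplied by Lemma 6.
3. For each $e$, pass to $\mathcal P*e$ if (2) holds. Otherwise choose $p,x$ witnessing its failure and commit to $p$.

Let $F$ be the union of the committed tables. By requirement 1, each program defines a total map $e^F:R\to R$.

These maps form a closed class. Indeed, the hat operation preserves arithmetical maps and commutes with composition and pairing up to recoding. A double hat is a single hat after recoding $N\times N$. Take the model from Lemma 5.

By (1), every type-two object is some $G_e^F$. So requirement 2 gives $\mathsf{HBU}$.

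Every quantifier-free formula in real variables $x,y$, with parameters of any type, is equivalent to $G_e^F(x\oplus y)=0$ for some $e$. Consider the stage at which requirement 3 was met for $e$.

- If (2) held, then $F_k$ is a choice function for the formula.
- If (2) failed with witnesses $p,x$, fix any $y$. Some later committed table $q$ defines $G_e^q(x\oplus y)$. Its restriction $q|k$ belongs to the system of that stage, extends $p$, and gives the same value. That value is therefore nonzero. So the hypothesis of the choice axiom fails at $x$.

Thus $\mathsf{QF\text{-}AC}^{1,1}$ holds. Every countable model of $\Sigma^1_1\text{-}\mathsf{TDC}_0$ is therefore the second-order part of a model of $\mathsf{ACA}_0^\omega+\mathsf{HBU}+\mathsf{QF\text{-}AC}^{1,1}$. That theory proves $\mathsf{UHB}$. Together with §2, this completes the proof of Theorem 1. ∎

## 5. The special fan functional

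### 5.1. Proof of Theorem 2(3)

Let $\mathcal N\models\Pi^1_1\text{-}\mathsf{CA}_0$ be countable. This theory proves $\Sigma^1_1$ dependent choice, and that every set lies in a countable coded $\beta$-model, that is, a model correct for $\Sigma^1_1$ statements [Si, VII.2 and VII.6].

List all programs as $e_0,e_1,\dots$, padding so that $e_j$ is a $j$-program. For $a=j^\frown x$, write $G_a^q(y)=G_{e_j}^q(x\oplus y)$.

A *$k$-condition* is a countable, possibly empty, list of triples $(a,b,g)$ such that:

- the pairs $(a,b)$ form a partial function $q$, with $a(0)<k$ for each argument;
- each $g$ is a countable partial function contained in $G_a^q$, and $b$ codes a subcover for $g$;
- triples with different $b$ have incompatible $g$.

For each standard $k$, this notion is arithmetical and is preserved by unions of increasing sequences.

**Claim.** For $j<k$, every $k$-condition extends to one defined at any given $a=j^\frown x$.

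Use external induction on $j$. By the induction hypothesis and dependent choice, any condition can be extended to define $G_a$ on any given countable set.

First we find a subcover. Take a coded $\beta$-model containing the given condition, $x$, and the parameters of $e_0,\dots,e_{k-1}$. Go through the binary strings $\sigma$ in order. If some extension of the current condition has a binary $f$ with $f{\restriction}G_a(f)=\sigma$, choose the first such extension and $f$ in the $\beta$-model. In that case call $\sigma$ *successful*. Take the union of the chosen conditions.

Every binary $f$ has a successful initial segment. Indeed, the union extends to define $G_a(f)$, so $f{\restriction}G_a(f)$ was successful when considered. By König's lemma, finitely many successful strings cover $2^{\mathbb N}$. Their witnesses form a subcover $b^*$.

Next, make $\omega$ further extensions, each defining $G_a$ on the domains of all $g$ in the previous condition. In the union, $G_a$ is defined on the domain of every listed $g$. If $a$ has not yet been answered, there are two cases.

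- If $g\subseteq G_a$ for some listed $(a',b,g)$, add $(a,b,g)$.
- Otherwise add $(a,b^*,g^*)$, where $g^*$ is the restriction of $G_a$ to the points of $b^*$ and all the listed domains. It is incompatible with every earlier $g$.

Both cases give a condition, proving the claim.

Now build an external chain of conditions, with $k$ increasing, that defines every program at every real of $\mathcal N$. Form the model of Lemma 5 and put
$$\Theta(G^F_{j^\frown x})=F_j(x).$$
This is well defined, because two descriptions of the same functional have compatible $g$'s and hence the same answer. By (1), $\Theta$ is total on $D_2$ and sends every plot to some $F_j\in P_1$. So $\Theta$ belongs to the model and witnesses $\mathsf{SFF}$. ∎

### 5.2. Proof of Theorem 2(4)

We use the Gandy–Kreisel–Tait theorem [GKT]: a recursively axiomatised theory with an $\omega$-model has an $\omega$-model omitting any prescribed non-hyperarithmetical real.

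Take an $\omega$-model $M$, omitting $z$, of a finite fragment of ZFC sufficient to develop Kleene computability and prove $\mathsf{SFF}$. Identify its reals with a set $R^M$ of actual reals, and its type-two objects with functions on $R^M$. Fix a special fan functional $\Theta_M$ in the sense of $M$.

Define $\Theta(G)=\Theta_M(G{\restriction}R^M)$ whenever $G{\restriction}R^M$ belongs to $M$. Otherwise choose any subcover for $G$. Whether finitely many cylinders cover is absolute, so $\Theta$ is a special fan functional.

For numbers and reals $\vec x$ in $M$, we claim that
$$\{e\}(\Theta,\mu,\vec x)=n\quad\Longrightarrow\quad M\models\{e\}(\Theta_M,\mu,\vec x)=n.$$
Use induction on the actual computation under Kleene's schemes S1–S9. Subcomputations introduce new arguments only of types 0 and 1. Since $M$ is an $\omega$-model whose computation relation is closed under the schemes, only an application of $\Theta$ needs comment.

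In that case $\Theta$ is applied to a total functional $G=\lambda f.\{e'\}(\Theta,\mu,f,\vec x)$. By induction, $M$ computes the value $G(f)$ for every $f\in R^M$. Hence $G{\restriction}R^M$ is definable in $M$ and belongs to $M$. So $\Theta$ and $\Theta_M$ give the same answer, proving the claim.

Every real computable from $\Theta,\mu$ therefore lies in $M$, and $z$ does not. Taking $z$ to be Kleene's $\mathcal O$ gives the statement about the Suslin functional. ∎
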